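# The uniform Reverse Mathematics zoo without witnesses

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

We work in Kohlenbach's system $\mathsf{RCA}_0^\omega$. Variables $X,Y,Z,f$ range over $\mathbb N^{\mathbb N}$, and sets are identified with characteristic functions. A *$\mu$-operator* satisfies $f(\mu(f))=0$ whenever $f$ has a zero. The axiom $(\mu^2)$ says that one exists. It is equivalent to $(\exists^2)$ [K1].

Write a principle as $P\equiv\forall X\exists Y\,\varphi(X,Y)$, where $\varphi$ says "if $X$ is an instance, then $Y$ is a solution". It is $\Pi^1_2$ if $\varphi$ is arithmetical. Define

$$\mathsf U(P):\ \exists\Phi\,\forall X\ \varphi(X,\Phi(X)),\qquad\quad \mathsf W(P):\ \exists\Phi\,\forall X\,\exists Y\le_T\Phi(X)\ \varphi(X,Y).$$

In $\mathsf W(P)$, the functional returns only an oracle that computes a solution by an unspecified program.

### Previous results

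Using Grilliot's trick [G], Kohlenbach [K1] showed that $(\exists^2)$ is equivalent to the existence of a sequentially discontinuous functional, and to uniform weak König's lemma. Sakamoto and Yamazaki [SY] treated further principles, including $\mathsf{WWKL}$.

Sanders [S1, S2] treats the zoo one principle at a time. He uses *witnessed* uniform versions, in which the functional also witnesses numerical existential quantifiers in $\varphi$. For example, along with $Y\not\le_TX$ it must supply, for each $e$, a place where $Y$ differs from $\{e\}^X$. The main result of the source [S2] is that witnessed versions of the principles in Theorem A are equivalent to $(\mu^2)$. There $\mu$ is a term in $\Phi$ and an extensionality functional for $\Phi$.

Work in Weihrauch complexity [BHK, NP, B] analyses the discontinuity of such problems without witnesses, also by games. Those arguments use codes for continuous functions. On Cantor space, $\mathsf{WKL}$ supplies codes [K2], so the arguments can be imported into $\mathsf{RCA}_0^\omega+\mathsf{WKL}$. But $\mathsf{WKL}$ already proves part of the zoo, and in the base theory continuous functionals need not have codes [K2].

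### New results

**Theorem A.** Let $P$ be any of $\mathsf{NCS}$, $\mathsf{KPT}$, $\mathsf{HYP}$, $\mathsf{1\text{-}GEN}$, $\Pi^0_1\mathsf G$, $\mathsf{FIP}$, $\mathsf{OPT}$, $\mathsf{AMT}$, $\mathsf{SADS}$. Then $\mathsf{RCA}_0^\omega$ proves
$$\mathsf W(P)\leftrightarrow\mathsf U(P)\leftrightarrow\mathsf U(\mathsf{AST})\leftrightarrow(\mu^2).$$
In each case $\mu$ is obtained from $\Phi$ by a fixed term and one unbounded search, with no extensionality functional.

The next two theorems cover whole classes of principles, however they are formulated.

**Theorem B.**

1. Let $P$ be any $\Pi^1_2$ sentence with $\mathsf{RCA}_0\vdash P\to(\mathsf{DNR}\vee\mathsf{COH})$. Then $\mathsf{RCA}_0^\omega\vdash\mathsf W(P)\to(\mu^2)$. If also $\mathsf{ACA}_0\vdash P$, then $\mathsf W(P)$, $\mathsf U(P)$ and $(\mu^2)$ are equivalent.
2. There is a $\Pi^1_2$ theorem $P$ of $\mathsf{ACA}_0$ with $\mathsf{RCA}_0\vdash P\to\mathsf{NCS}$ but $\mathsf{RCA}_0^\omega+\mathsf U(P)\nvdash(\mu^2)$.

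Let $\mathsf R^+$ be $\mathsf{RCA}_0^\omega$ plus all true $\Sigma^1_2$ sentences. We will see that $\mathsf R^+$ does not prove $\mathsf{NCS}$ and preserves every relativising $\omega$-model separation. So the ordinary zoo survives over $\mathsf R^+$. The uniform zoo disappears entirely.

**Theorem C.** For every $\Pi^1_2$ sentence $P$, exactly one of the following holds:
$$\mathsf R^+\vdash\mathsf U(P),\qquad\qquad\mathsf R^+\vdash\mathsf U(P)\to(\mu^2).$$
The first holds exactly when $P$ has a total continuous Skolem function. Over $\mathsf{RCA}_0^\omega$ alone, the dichotomy fails.

Let $\mathsf{MP}$ be Markov's principle, $\forall f\,(\neg\neg\exists n\,f(n)=0\to\exists n\,f(n)=0)$.

**Theorem D.**

1. No closed term of Gödel's $T$ produces a $\mu$-operator from every $\Phi$ as in $\mathsf U(\mathsf{NCS})$ and every extensionality functional for $\Phi$.
2. With intuitionistic logic, $\mathsf{RCA}_0^\omega$ proves $(\mu^2)\leftrightarrow(\mathsf{MP}\wedge\mathsf U(\mathsf{NCS}))$.
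3. $\mathsf{MP}$ cannot be omitted, even for witnessed $\mathsf{NCS}$ over $\mathsf{E\text{-}HA}^\omega+\mathsf{AC}$.

By D(1), the search in Theorem A is necessary. It also follows that the template of [S2], which extracts such terms, cannot prove Theorem A.

To my knowledge these theorems are new, although D(3) is a direct application of a method of Kohlenbach. The literature is cited from memory.

### Formulations

We use the standard principles [H, HSS, DM]. All are provable in $\mathsf{ACA}_0$.

- $\mathsf{NCS}$: for every $X$ there is $Y\not\le_TX$.
- $\mathsf{KPT}$: for every $X$ there are $Y_0,Y_1$ with $Y_i\not\le_TX\oplus Y_{1-i}$.
- $\mathsf{HYP}$: for every $X$, some function is dominated by no $X$-computable function.
- $\mathsf{1\text{-}GEN}$: for every $X$, some set is 1-generic relative to $X$.
- $\Pi^0_1\mathsf G$: for any uniformly $\Pi^0_1$ dense sets of binary strings, some sequence meets them all.
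- $\mathsf{FIP}$: a sequence of sets, not all empty, has a maximal subfamily with the finite intersection property. The subfamily is given as a sequence of sets.
- $\mathsf{OPT}$: a complete theory has a model omitting the nonprincipal members of a given list of partial types.
- $\mathsf{AMT}$: a complete atomic theory has an atomic model.
- $\mathsf{AST}$: the same, given also a *subenumeration*, that is, a list of partial types such that every complete type is equivalent to one of them.
- $\mathsf{SADS}$: an order of type $\omega+\omega^*$ has an infinite monotone sequence.
- $\mathsf{DNR}$: for every $X$ there is $g$ with $g(e)\ne\{e\}^X(e)$ for all $e$.
- $\mathsf{COH}$: for any sets $(R_e)$, there is an infinite set on which each $R_e$ is eventually constant.

Three formulations printed in [S2] need correction.

- Its uniform $\Pi^0_1\mathsf G$ takes a density witness $g$ as input. That version is provable in the base theory, by iterating $\sigma_0=g(0,\langle\rangle)$ and $\sigma_{i+1}=g(i+1,\sigma_i0)$. It therefore does not imply $(\mu^2)$.
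- Its $\mathsf{1\text{-}GEN}$ asks $Y$ to meet or avoid every set of strings. This fails for $\{\sigma:\sigma\not\prec Y\}$.
- Its deduction of $\mathsf{NCS}$ from $\mathsf{KPT}$ needs incomparability relative to $X$, as above.

We freely use $\Sigma^0_1$ induction and its usual consequences: $\Sigma^0_1$ bounding, bounded $\Sigma^0_1$ comprehension and the $\Pi^0_1$ least number principle.

## 2. A fixed-point lemma without codes

For a finite string $\sigma$, obtain $D(\sigma)$ by deleting the zeros and subtracting 1 from the remaining entries. Write $Y=D(X)$ if $X$ has infinitely many nonzero entries and $D(X{\restriction}s)\prec Y$ for all $s$. In that case $Y\le_TX$ by a fixed index.

Call $\Phi$ *evasive* if no $X$ satisfies $\Phi(X)=D(X)$. This is a form of Brattka's discontinuity problem [B]. Step 3 below is Grilliot's trick with a look-ahead, in the spirit of arguments of Ishihara and Escardó.

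**Lemma 1.** There is a closed term $c$ such that $\mathsf{RCA}_0^\omega$ proves: if $\Phi$ is evasive, then
$$f\mapsto\min\{t: f(t)=0\ \vee\ c(\Phi,f,t)=0\}$$
is a total $\mu$-operator. The proof needs only intuitionistic logic and $\mathsf{MP}$.

*Proof.* **Step 1: an attempted fixed point.** Define $X$ by recursion. Given $\sigma=X{\restriction}s$, put
$$k_s=|D(\sigma)|,\qquad Y_s=\sigma0^\infty,\qquad C_s=\sigma\,\langle\Phi(Y_s)(k_s)+1\rangle\,0^\infty .$$
Call $s$ *good* if $\Phi(C_s){\restriction}(k_s+1)=\Phi(Y_s){\restriction}(k_s+1)$. Set $X(s)=C_s(s)$ if $s$ is good, and $X(s)=0$ otherwise. This is a recursion on numbers, so $X$ is a term in $\Phi$.

Quantifier-free induction gives
$$D(X{\restriction}s)\prec\Phi(Y_s).\tag{1}$$
Indeed, if $s$ is not good, neither side changes. If $s$ is good, then $Y_{s+1}=C_s$ and
$$D(X{\restriction}(s+1))=\Phi(Y_s){\restriction}(k_s+1)=\Phi(C_s){\restriction}(k_s+1).$$

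**Step 2: a discontinuity.** Let $V_{t,s}=Y_s$ if $\Phi(Y_s){\restriction}t\ne\Phi(X){\restriction}t$, and $V_{t,s}=C_s$ otherwise. In both cases $V_{t,s}{\restriction}s=X{\restriction}s$.

Call $s$ *$t$-visible* if $\Phi(V_{t,s}){\restriction}t\ne\Phi(X){\restriction}t$. Call $t$ *persistent* if every $s\ge t$ is $t$-visible.

- Suppose no $s\ge s_0$ is good. Then $Y_s=X$ and $k_s\le s_0$ for all $s\geq s_0$, so $s_0+1$ is persistent.
- Suppose $D(X{\restriction}s_0)\not\prec\Phi(X)$. This string has length at most $s_0$, and by (1) it is an initial segment of $\Phi(Y_s)$ for all $s\ge s_0$. So $s_0$ is persistent.

If no $t$ is persistent, the first observation and $\mathsf{MP}$ give infinitely many good stages. The second then gives $\Phi(X)=D(X)$, contradicting evasiveness.

**Step 3: certificates.** Given $f$ and $t$, the *stopping stage* is the least $s\ge t$, if any, such that $f(s)=0$ or $s+1$ is not $t$-visible. Define by bounded search
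$$Z_{f,t}(n)=\begin{cases}V_{t,s}(n)&\text{if there is a stopping stage }s\le n,\\ X(n)&\text{otherwise.}\end{cases}$$
Thus $Z_{f,t}=V_{t,s}$ if $s$ is the stopping stage, and $Z_{f,t}=X$ if there is none.

Let $c(\Phi,f,t)=0$ express the conjunction of three decidable conditions:

- $f$ has no zero below $t$;
- $t$ is $t$-visible;
- $\Phi(Z_{f,t}){\restriction}t=\Phi(X){\restriction}t$.

Suppose $f$ has a zero and the first two conditions hold. Then a stopping stage $s$ exists. It is $t$-visible, either because $s=t$ or by minimality. So the third condition fails. Hence $c(\Phi,f,t)=0$ implies that $f$ has no zero.

Conversely, if $f$ has no zero and $t$ is persistent, then $Z_{f,t}=X$ and $c(\Phi,f,t)=0$.

If no $t$ satisfied $f(t)=0\vee c(\Phi,f,t)=0$, then no $t$ would be persistent, contrary to Step 2. By $\mathsf{MP}$, such a $t$ exists for every $f$. Now $\mathsf{QF\text{-}AC}^{1,0}$ and bounded minimisation give the displayed functional. When $f$ has a zero, the second disjunct never holds, so the functional returns a zero. ∎

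## 3. Proof of Theorem A

The upper bounds follow from a standard compactness argument.

**Lemma 2.** If $P$ is a $\Pi^1_2$ theorem of $\mathsf{ACA}_0$, then $\mathsf{RCA}_0^\omega\vdash(\mu^2)\to\mathsf U(P)$, with $\Phi$ a term in $\mu$.

*Proof.* For some standard $k$, $\mathsf{ACA}_0$ proves $\forall X\,\exists Y\le_TX^{(k)}\,\varphi(X,Y)$. Otherwise, compactness gives a model of $\mathsf{ACA}_0$ with an $X$ for which every standard $k$ fails. The sets computable from the standard finite jumps of $X$ then form a model of $\mathsf{ACA}_0+\neg P$.

Using $\mu$, form $X^{(k)}$ and find an index of a total $X^{(k)}$-computable $Y$ with $\varphi(X,Y)$. This is an arithmetical condition on the index. Then evaluate that index. ∎

For the lower bounds we need hard instances. Their existence is known from work of Goncharov–Nurtazin, Harrington, Millar, Dzhafarov–Mummert, Tennenbaum and Denisov. We give constructions because we need uniformity and only $\Sigma^0_1$ induction.

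**Lemma 3.** For each $P$ in Theorem A there is a closed term $h$ such that, provably in $\mathsf{RCA}_0^\omega$, $h(Z)$ is an instance with no $Z$-computable solution. For $\mathsf{AST}$ there is a closed term $h$ such that $h(Z)$ is an instance and no $Y=D(Z)$ solves it.

*Proof.* For $\mathsf{NCS}$, $\mathsf{KPT}$, $\mathsf{HYP}$ and $\mathsf{1\text{-}GEN}$, take the graph of $Z$.

**$\Pi^0_1\mathsf G$.** Exclude $\sigma$ from the $e$-th set exactly when $\{e\}^Z(n){\downarrow}=\sigma(n)$ for all $n<|\sigma|$. At most one of $\tau0,\tau1$ is excluded, so the set is dense. The sequence $\{e\}^Z$ cannot meet it.

**$\mathsf{AMT}$ and $\mathsf{OPT}$.** Use unary predicates $Q_n$. For a binary string $\sigma$, let $Q_\sigma(x)$ say that $Q_n(x)$ has truth value $\sigma(n)$ for each $n<|\sigma|$.

Read $\{e\}^Z$ as a model and search for an element $a_e$ satisfying $Q_{0^e1}$. Let $p_e(n)$ be the truth value of $Q_n(a_e)$. This is a partial $Z$-computable function, uniformly in $e$. Put $\rho_{e,0}=0^e1$. If $p_e(|\rho_{e,j}|)$ converges to a bit $b$ in exactly $s$ steps, put $\rho_{e,j+1}=\rho_{e,j}\,b\,0^s$.

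Let $B$ consist of all $0^e$ and all defined $\rho_{e,j}$, and put
$$S=\{\sigma:\forall\tau\,(\tau1\preceq\sigma\to\tau\in B)\},\qquad \Gamma_e=\{Q_{\rho_{e,j}}(x):\rho_{e,j}\text{ is defined}\}.$$
These sets are uniformly primitive recursive in $Z$. The tree $S$ has no dead ends, and $B$ is its set of branching nodes.

Take the theory saying that $Q_\sigma$ has infinitely many realisations if $\sigma\in S$, and none otherwise. The usual primitive recursive quantifier elimination makes it a complete theory. Every formula is equivalent to a disjunction of formulas that specify an equality pattern and one $Q_\sigma$, with $\sigma\in S$, for each equality class.

Call $\sigma\in S$ *isolating* if no $\tau\succeq\sigma$ lies in $B$. A disjunct as above is an atom if all its strings are isolating. A non-isolating $\sigma$ has an extension $\rho_{e,j}$, and one of $\rho_{e,j}0,\rho_{e,j}1$ is isolating. Bounded $\Sigma^0_1$ comprehension and bounding let us choose these extensions for finitely many $\sigma$ at once. So the theory is atomic.

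Suppose $\{e\}^Z$ is a model of it. By $\Sigma^0_1$ induction, every $\rho_{e,j}$ is defined and $a_e$ realises $\Gamma_e$. Any consistent $\psi(x)$ is implied by some $Q_\sigma(x)$ with $\sigma$ isolating, and $\sigma$ is incompatible with all sufficiently long $\rho_{e,j}$. So $\psi$ does not imply $\Gamma_e$. The model therefore realises the nonprincipal partial type $\Gamma_e$ and is not atomic. This handles both principles.

**$\mathsf{AST}$.** Let $e$ be the fixed index computing $D(Z)$ from $Z$. Repeat the construction, keeping in $B$ only $0^e$ and the $\rho_{e,j}$ for this $e$. As before, the theory is atomic and $D(Z)$ is not an atomic model.

List all partial types consisting of an equality pattern and, for each class, either $\Gamma_e$ or $\{Q_{\sigma0^n}:n\in\mathbb N\}$ for some $\sigma\in S$. A complete type is determined by an equality pattern and finitely many paths through $S$.

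If $B$ is finite, all paths are zero beyond a fixed length. If $B$ is infinite, its union is the path determined by $\Gamma_e$, and every other path is zero after leaving it. For finitely many paths, the departure points are bounded by $\Sigma^0_1$ induction. In both cases the list is a subenumeration.

**$\mathsf{FIP}$.** Identify binary strings with numbers. We build nonempty sets $O_i$ of strings, each closed under extension, and put
$$A_i=\{2i\}\cup\{2\tau+1:\tau\in O_i\}.$$
Finitely many $A_i$ intersect exactly when the corresponding $O_i$ do, and $i$ can be computed from $A_i$. Let $O_{2\sigma}$ be the set of extensions of $\sigma$.

For each $e$, write $i_k=\{e\}^Z(k)$. Let $G_e(n)=\sigma(n)$ for the first $i_k$ of the form $2\sigma$ with $|\sigma|>n$. If $G_e(0)$ converges in exactly $s$ steps, put $x_e=2\langle e,s\rangle+1$. For all other odd $i$, let $O_i$ contain every string.

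Build $O_{x_e}$ in stages, where *adding* $\tau$ at stage $r$ means including all its extensions of length at least $r$. First add $\langle1-G_e(0)\rangle$. Then, for $k=0,1,\dots$ in turn:

1. Wait for $i_k$. If $i_k=x_e$, stop permanently.
2. Wait for some $\tau\in K_k:=O_{i_0}\cap\dots\cap O_{i_k}$ and for $G_e(|\tau|)$. Add $\tau\langle1-G_e(|\tau|)\rangle$.

Stage $r$ attends to the $x_e\le r$ and inspects only strings shorter than $r$. So the family is primitive recursive in $Z$.

Suppose $\{e\}^Z$ lists the indices of a solution. Each $K_k$ is nonempty, and by maximality $i$ is listed whenever $O_i$ meets every $K_k$. So the index of the empty string is listed, and if the index of $\sigma$ is listed, so is that of $\sigma0$ or $\sigma1$. Hence $G_e$ is total.

If $x_e$ is listed, only finitely many strings are added, all incompatible with $G_e$. Then $O_{x_e}$ misses $O_{2\sigma}$ for a long $\sigma\prec G_e$, contradicting the intersection property. If $x_e$ is not listed, every round finishes and $O_{x_e}$ meets every $K_k$, contradicting maximality.

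**$\mathsf{SADS}$.** Maintain a finite order with a cut. At stage $s$, insert $s$ immediately to the left of the cut. Requirements $2e$ and $2e+1$ want an element of $\operatorname{dom}\{e\}^Z$ on the left and on the right, respectively.

Let $b_r$ be the maximum of $r$ and the stages so far at which a requirement below $r$ acted. Requirement $r$ is *eligible* at stage $s$ if it has not acted after stage $b_r$ and some $x$ with $b_r<x\le s$ has appeared in its set. The least eligible requirement acts by moving the cut next to $x$, with $x$ on the desired side.

Requirements below $r$ act fewer than $2^r$ times in total. So $b_r$ reaches a final value $b$, by $\Sigma^0_1$ induction. Every action after stage $b$ uses some $x>b$. Hence from then on the cut and all numbers above $b$ stay in one gap of $\{0,\dots,b\}$. Every element therefore settles on the left with finitely many predecessors, or on the right with finitely many successors.

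If the set of requirement $r$ is infinite, then $r$ acts after stage $b$. That stage is the final value of $b_{r+1}$, so the chosen element stays on the desired side. Thus every infinite $Z$-c.e. set meets both sides. In particular both sides are infinite, and the order has type $\omega+\omega^*$. An infinite monotone sequence lies in one side, so it is not $Z$-computable. ∎

*Proof of Theorem A.* Let $\Phi$ witness $\mathsf W(P)$. If $\Phi(h(Z))=D(Z)$, then $h(Z)$ has a $Z$-computable solution, contrary to Lemma 3. So $\Phi\circ h$ is evasive. The same holds if $\Phi$ witnesses $\mathsf U(\mathsf{AST})$. Lemma 1 now gives $\mu$ in the stated form.

Conversely, Lemma 2 gives $\mathsf U(P)$, which implies $\mathsf W(P)$. Also $\mathsf U(\mathsf{AMT})$ implies $\mathsf U(\mathsf{AST})$. ∎

## 4. Proof of Theorem B

A proof of $\mathsf{DNR}\vee\mathsf{COH}$ from $P$ may use $P$ repeatedly and non-uniformly, so it need not provide a term $h$. We use ideas from the theory of 1-sections (Grilliot, Bergstra, Wainer, Normann; see [N]), Arslanov's completeness criterion, and the Jockusch–Stephan analysis of cohesiveness.

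### Part 1

Suppose $\mathcal M$ is a possibly nonstandard model of $\mathsf{RCA}_0^\omega+\neg(\exists^2)$ in which $\Phi$ witnesses $\mathsf W(P)$. We argue inside $\mathcal M$. Put $T(\sigma,n)=\Phi(\sigma0^\infty)(n)$.

Let $I$ be the class of those $X$ that have a total $T$-computable *approximation* $a$ and a *modulus* $m\in\mathcal M$, meaning
$$a(n,s)=X(n)\quad\text{for all }s\ge m(n).$$

The class $I$ contains $T$ and is closed under joins. It is also closed under $\le_T$: approximate $\{e\}^X(n)$ by running $s$ steps with oracle $a(\cdot,s)$, and obtain a modulus from $m$ and the true computation. So $I$, with the numbers of $\mathcal M$, is a model of $\mathsf{RCA}_0$.

**Claim 1. $I$ is closed under $\Phi$, and hence satisfies $P$.**

Let $X\in I$ have approximation $a$ and modulus $m$, with $m(j)>j$. Put
$$X_s=\langle a(0,s),\dots,a(s-1,s)\rangle0^\infty,\qquad E_n=\{s:\Phi(X_s)(n)\ne\Phi(X)(n)\}.$$
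The function $(n,s)\mapsto\Phi(X_s)(n)$ is $T$-computable. We show that it approximates $\Phi(X)$ with a modulus.

For a set $F$, let $X[F]=X_{\min F}$ if $F\neq\emptyset$, and $X[F]=X$ otherwise. Computing $X[F](j)$ requires searching $F$ only below $m(j)$, so this operation is given by a term. For $F\subseteq E_n$,
$$F\ne\emptyset\iff\Phi(X[F])(n)\ne\Phi(X)(n).\tag{2}$$

If some $E_n$ were unbounded, applying (2) to $\{s\in E_n:\exists j\le s\ f(j)=0\}$ would give $(\exists^2)$. So every $E_n$ is bounded. By (2), the condition $E_n\cap[t,\infty)=\emptyset$ is equivalent to a quantifier-free formula. Quantifier-free choice gives the modulus.

Thus $\Phi(X)\in I$. Since $I$ is closed under $\le_T$ and $\varphi$ is arithmetical, $I$ satisfies $P$.

**Claim 2. $I$ does not satisfy $\mathsf{DNR}$.**

Suppose $g\in I$ is diagonally noncomputable relative to $T$, with approximation $a$ and modulus $m$. Let $e_x$ be the $T$-program that, on input $y$, waits for the stage $s$ at which $x$ enters $T'$ and outputs $a(y,s)$.

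If $x$ enters at stage $s$, then $g(e_x)\ne a(e_x,s)$, so $s<m(e_x)$. Hence $T'$ exists and belongs to $I$. But $T'$ computes every member of $I$, by searching for a point after which the approximation is constant. So $\mathsf{DNR}$ fails in $I$ at $T'$.

**Claim 3. $I$ does not satisfy $\mathsf{COH}$.**

Call a binary-valued $c(e,s)$ *diagonal over $Z$* if $\lim_sc(e,s)$ exists for every $e$, and differs from $\lim_t\{e\}^Z(e,t)$ whenever $\{e\}^Z$ is total and the latter limit exists.

$\mathsf{COH}$ yields such a function. Let $R_e(s)=1$ exactly when there is a largest $t\le s$ for which $\{e\}^Z(e,t)$ halts within $s$ steps, and its output is $0$. Then evaluate $R_e$ along a cohesive set.

Suppose $I\models\mathsf{COH}$. Choose $c\in I$ diagonal over $T$ and $d\in I$ diagonal over $T\oplus c$, with approximations $a(e,s,t)$ and $b(e,s,t)$. Let $u_e$ be least such that $d(e,\cdot)$ is constant on $[u_e,\infty)$. We will compute $u_e$ in the limit from $T\oplus c$.

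Call $w=\langle s,t\rangle$ a *witness for $(e,u)$* if
$$s\ge u\quad\text{and}\quad\forall t'\ge t\ \ b(e,s,t')\ne b(e,s+1,t').$$
A witness exists exactly when $u<u_e$. The witness relation is a set in $\mathcal M$, because $b$ has a modulus. Say that $w$ is *refuted by stage $r$* if $s<u$ or there is a counterexample $t'\le r$.

Let $w(e,u,r)$ be the least $w\le r$ not refuted by stage $r$, or $r$ if there is none. Choose $i=i(e,u)$ primitive recursively with
$$\{i\}^T(y,r)=a(y,w(e,u,r),r).$$
If $u<u_e$, then $w(e,u,r)$ converges to the least witness $w^*$, so $\{i\}^T(i,r)$ converges to $c(i,w^*)$. As $c$ is diagonal, $c(i,s)\ne c(i,s+1)$ for some $s\ge w^*$.

Let $\beta(e,u,r)$ be the largest $s\le r$ with $c(i,s)\ne c(i,s+1)$, or $0$ if there is none. It is nondecreasing and eventually constant in $r$. Say that $u$ *qualifies at $r$* if every $w\le\beta(e,u,r)$ is refuted for $(e,u)$ by stage $r$.

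By bounding, $u_e$ qualifies at all large $r$. For each $u<u_e$, there is an $r$ such that some witness is at most $\beta(e,u,r)$, and from then on $u$ never qualifies. Since the witness relation is a set, $\Sigma^0_1$ bounding gives one such $r$ for all $u<u_e$.

So the least qualifying $u\le r$ (or $0$ if there is none), call it $u(e,r)$, converges to $u_e$. The total $T\oplus c$-computable function $(e,r)\mapsto b(e,u(e,r),r)$ therefore converges to $\lim_sd(e,s)$ for every $e$. At its own index, this contradicts the choice of $d$.

The three claims contradict $\mathsf{RCA}_0\vdash P\to(\mathsf{DNR}\vee\mathsf{COH})$. The completeness theorem and Lemma 2 finish Part 1. ∎

### Part 2

We use a standard logical-relations construction.

**Lemma 4.** Every Turing ideal $M$ is the type-1 part of an $\omega$-model of $\mathsf{RCA}_0^\omega$ containing every $\Phi:M\to M$ that sends sequences coded in $M$ to sequences coded in $M$.

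*Proof.* Define sets $M_\rho$ and *admissible* sequences in them. Let $M_0=\mathbb N$, with the members of $M$ admissible. Let $M_{\rho\to\tau}$ consist of the maps $M_\rho\to M_\tau$ that preserve admissible sequences. A sequence $(F_n)$ in it is admissible if $(F_{r(n)}(x_n))_n$ is admissible for all $r\in M$ and all admissible $(x_n)$.

At each type, constant sequences are admissible, and admissibility is preserved under reindexing by members of $M$. Hence the structure is closed under application and $\lambda$-abstraction. Using pairing, $M_1=M$, and its admissible sequences are those coded in $M$.

Closure of $M$ under primitive recursion gives the type-0 recursor. Closure under total searches puts least-witness functionals in the structure, which gives $\mathsf{QF\text{-}AC}^{1,0}$. Extensionality and induction are automatic. ∎

By the standard extension of the Friedberg–Muchnik theorem, there are uniformly c.e. sets $\emptyset=A_0<_TA_1<_T\cdots$. Let $M$ be the ideal they generate. Then $\emptyset'\notin M$.

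Let $m_k(n)=s+1$ if $n$ enters $A_k$ at stage $s$, and $m_k(n)=0$ if it never enters. Then $m_k\equiv_TA_k$, and "$X=m_k$" has the form $\forall t\,\theta(X,k,t)$ with $\theta$ decidable. Call $X$ *closed* if $\forall k\,(m_k\le_TX\to m_{k+1}\le_TX)$. This is arithmetical. Let $P$ be
$$\forall X\,\exists Y,Z\ \big[\forall k\,(X=m_k\to Y(k,\cdot)=m_{k+1})\ \wedge\ (X\text{ closed}\to Z\not\le_TX)\big].$$

Clearly $\mathsf{ACA}_0\vdash P$. Also $\mathsf{RCA}_0+P$ proves $\mathsf{NCS}$. For closed $X$, use the second conjunct. Otherwise, some $m_k\le_TX$ has $m_{k+1}\not\le_TX$, and $P$ applied to $m_k$ shows that $m_{k+1}$ exists.

Following an idea of Bergstra, define
$$\Phi(X)(k,n)=\begin{cases}m_{k+1}(n)&\text{if }\forall t<m_{k+1}(n)\ \theta(X,k,t),\\0&\text{otherwise.}\end{cases}$$
Let $(X_i)$ be an $A_j$-computable sequence. For $k\le j$, the values $\Phi(X_i)(k,n)$ are computable from $A_{j+1}$. For $k>j$ we have $X_i\ne m_k$, so we can find the least $t$ with $\neg\theta(X_i,k,t)$. Then $t$ stages of the enumeration of $A_{k+1}$ determine the value. So $(\Phi(X_i))_i\le_TA_{j+1}$, and $\Phi$ lies in the model of Lemma 4.

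No member of $M$ is closed. Hence $X\mapsto(\Phi(X),0)$ witnesses $\mathsf U(P)$ in that model. There $(\mu^2)$ fails, since $\emptyset'\notin M$. ∎

## 5. Proof of Theorem C

Choose a real $A$ computing a witness for each true $\Sigma^1_2$ sentence. True $\Pi^1_1$ statements hold in every $\omega$-model containing their parameters. So, by Lemma 4, every Turing ideal containing $A$ extends to a model of $\mathsf R^+$. This shows that relativising $\omega$-model separations survive. The ideal $\{X:X\le_TA\}$ shows that $\mathsf R^+$ proves neither $\mathsf{NCS}$ nor $(\mu^2)$. In particular, the two alternatives exclude each other.

Consider the following Wadge-style game, as in [NP, B]. Players I and II alternately play numbers, producing $X$ and $Z$. Player II wins if $D(Z)$ is defined and $\varphi(X,D(Z))$ holds. The payoff is arithmetical, so one player has a winning strategy by Borel determinacy [M]. For either player, having a winning strategy is a $\Sigma^1_2$ statement. It is therefore an axiom of $\mathsf R^+$ when true.

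Suppose II wins, and argue in $\mathsf R^+$. Let $\tau*X$ be the response of a winning strategy to $X$. By $\mathsf{QF\text{-}AC}^{1,0}$, the map $X\mapsto D(\tau*X)$ exists as a functional. It witnesses $\mathsf U(P)$.

Suppose I wins, and again argue in $\mathsf R^+$. Let $\sigma*Z$ be the play of a winning strategy against $Z$. If $\Phi$ witnesses $\mathsf U(P)$, then $Z\mapsto\Phi(\sigma*Z)$ is evasive, because any $Z$ with $\Phi(\sigma*Z)=D(Z)$ would defeat $\sigma$. Lemma 1 gives $(\mu^2)$.

A winning strategy for II defines a continuous Skolem function. Conversely, given such a function, II wins by playing $0$ until its next value $v$ is determined and then playing $v+1$.

Finally, let $P$ be $\forall X\exists Y\,(Y\text{ is noncomputable})$. In the model of Lemma 4, $\mathsf U(P)$ holds exactly when $M$ has a noncomputable member. So over $\mathsf{RCA}_0^\omega$ it is unprovable and does not imply $(\mu^2)$. ∎

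## 6. Proof of Theorem D

Let $f_N$ be the binary sequence whose only zero is at $N$. Every $\mu$-operator sends $f_N$ to $N$.

**(1)** An extensionality functional for $\Phi$ is a $\Xi$ such that agreement of $X,Y$ below $\Xi(X,Y,k)$ implies agreement of $\Phi(X),\Phi(Y)$ below $k$.

In the full type structure, define $(a_N)\rightsquigarrow a$ by induction on types. At type 0, it means that $a_N=a$ for all large $N$. At function types, it means that $(a_N(x_N))\rightsquigarrow a(x)$ whenever $(x_N)\rightsquigarrow x$. The relation is unaffected by changing finitely many $a_N$.

Every closed term $u$ of $T$ satisfies $(u)_N\rightsquigarrow u$. This follows by induction on terms, using induction on the eventual numerical argument for the recursors.

Let $\Phi_N(X)$ be $N$ zeros followed by the jump $X'$. It witnesses $\mathsf U(\mathsf{NCS})$. Let $\Xi_N(X,Y,k)$ be $0$ if $k\le N$ or $X=Y$, and otherwise one more than the first place where $X$ and $Y$ differ. This is an extensionality functional for $\Phi_N$.

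Now $(\Phi_N)$ and $(\Xi_N)$ are related to the zero functionals, and $(f_N)$ to the constant function 1. So $u(\Phi_N,\Xi_N)(f_N)$ is eventually constant and cannot always equal $N$.

**(2)** A functional witnessing $\mathsf U(\mathsf{NCS})$ is evasive, so with $\mathsf{MP}$ Lemma 1 gives $(\mu^2)$.

Conversely, $\mu$ decides whether $f$ has a zero, which gives $\mathsf{MP}$. It also defines $J(X)(e)=1$ if $\{e\}^X(e){\downarrow}=0$, and $J(X)(e)=0$ otherwise. Then $J(X)\not\le_TX$.

**(3)** We use modified realisability and majorisation, following Kohlenbach [K3, Chs. 5–7]. Let $\delta(J)$ say that $\{e\}^X(e)$ never halts with output $J(X)(e)$, for any $X$ and $e$. This is a purely universal formula. It implies witnessed $\mathsf{NCS}$, with witness $e$ for index $e$.

Suppose $\mathsf{E\text{-}HA}^\omega+\mathsf{AC}$ proved $\delta(J)\to(\mu^2)$. Soundness of modified realisability would give a closed term $u$ such that $u(J)$ is a $\mu$-operator whenever $\delta(J)$ holds.

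Take the binary-valued $J$ from (2). Both $J$ and all $f_N$ are majorised by constant-1 objects. By Howard's theorem, every closed term of $T$ has a majorant. So $u(J)(f_N)$ is bounded independently of $N$, a contradiction. ∎

## References

- [B] V. Brattka, The discontinuity problem, *J. Symb. Logic*, 2023.
- [BHK] V. Brattka, M. Hendtlass, A. Kreuzer, On the uniform computational content of computability theory, *Theory Comput. Syst.*, 2017.
- [DM] D. Dzhafarov, C. Mummert, On the strength of the finite intersection principle, *Israel J. Math.*, 2013.
- [G] T. Grilliot, On effectively discontinuous type-2 objects, *J. Symb. Logic*, 1971.
- [H] D. Hirschfeldt, *Slicing the Truth*, World Scientific, 2014.
- [HSS] D. Hirschfeldt, R. Shore, T. Slaman, The atomic model theorem and type omitting, *Trans. AMS*, 2009.
- [K1] U. Kohlenbach, Higher order reverse mathematics, in *Reverse Mathematics 2001*, 2005.
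- [K2] U. Kohlenbach, Foundational and mathematical uses of higher types, in *Reflections on the Foundations of Mathematics*, 2002.
- [K3] U. Kohlenbach, *Applied Proof Theory*, Springer, 2008.
- [M] D. A. Martin, Borel determinacy, *Ann. of Math.*, 1975.
- [N] D. Normann, *Recursion on the Countable Functionals*, Springer, 1980.
- [NP] H. Nobrega, A. Pauly, Game characterizations and lower cones in the Weihrauch degrees, *Log. Methods Comput. Sci.*, 2019.
- [S1] S. Sanders, The taming of the Reverse Mathematics zoo, arXiv, 2014.
- [S2] S. Sanders, Refining the taming of the Reverse Mathematics zoo, arXiv, 2016 (the source).
- [SY] N. Sakamoto, T. Yamazaki, Uniform versions of some axioms of second order arithmetic, *Math. Log. Q.*, 2004.
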